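\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\OB}{\widehat{O}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Sampling travelling salesman tours\\ by 2-opt moves and by rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{2-opt chain} is the Metropolis process behind simulated annealing for the
travelling salesman problem. It reverses a random segment of the current tour, and
its stationary distribution gives a tour of length $L$ probability proportional to
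$e^{-\beta L}$. We determine, up to a constant factor, the temperature down to which
this chain mixes in polynomial time on all instances with $n$ cities and lengths in
$[0,1]$. For $\beta\le c\log n$ the relaxation time is always $O(e^{3\beta}n)$, which
is the optimal order for each fixed $\beta$. For $\beta\ge C\log n$ it can be as large
as $n^n/2$. We also prove rapid mixing, for $\beta\le c\log n$, of the chain that
moves between Hamilton paths by P\'osa rotations.
\end{abstract}

Consider the complete graph $K_n$ with arbitrary edge lengths
$\ell\colon E(K_n)\to[0,1]$. A \emph{tour} is a Hamilton cycle $T$ of $K_n$, viewed as
a set of edges, and $\ell(T)=\sum_{e\in T}\ell(e)$. Deleting two disjoint edges $e,e'$
of $T$ leaves two paths, which lie in exactly one other tour $T^{e,e'}$. Passing from
$T$ to $T^{e,e'}$ is a \emph{2-opt move}~\cite{Croes}. If $e$ and $e'$ share a vertex,
we put $T^{e,e'}=T$. Given an inverse temperature $\beta\ge0$, the \emph{2-opt chain}
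stays at $T$ with probability $1/2$. Otherwise it picks a uniformly random pair of
distinct edges $e,e'\in T$ and moves to $T'=T^{e,e'}$ with probability
$\min\{1,\exp(\beta\ell(T)-\beta\ell(T'))\}$. It is reversible with respect to the
\emph{Gibbs distribution} $\mu(T)\propto\exp(-\beta\ell(T))$.

This process goes back to the papers of Kirkpatrick, Gelatt and Vecchi~\cite{KGV} and
\v{C}ern\'y~\cite{Cerny} that introduced simulated annealing. The heuristic rests on
the chain coming close to equilibrium at each temperature, but general convergence
results such as Hajek's~\cite{Hajek} give no polynomial bound on how long this takes
(see~\cite{JS} for background). The basic question is the following.

\begin{problem}\label{prob}
For which $\beta=\beta(n)$ does the 2-opt chain mix in polynomial time on every
instance?
\end{problem}

For $\beta=0$ the chain is essentially the shuffle by random reversals studied by
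Durrett~\cite{Durrett}. The closest work on other distributions concerns the uniform
distribution on the Hamilton cycles of a dense graph. Dyer, Frieze and
Jerrum~\cite{DFJ} sample from it when the minimum degree is at least
$(1/2+\varepsilon)n$, by generating $2$-factors until one is connected. Kleer, Patel and
Stroh~\cite{KPS} considered chains that exchange a bounded number of edges of a
Hamilton cycle. They proved irreducibility for minimum degree $n/2+7$, and rapid mixing
for dense monotone graphs. Kazazi~\cite{Kazazi} recently extended irreducibility to
graphs satisfying Ore's condition. As far as we know, Problem~\ref{prob} was open for
every fixed $\beta>0$.

We show that the threshold in Problem~\ref{prob} has order $\log n$. Our main result is
the following bound on the relaxation time $\trel$ and the mixing time $\tmix$ (see
Section~\ref{sec:fast}).

\begin{theorem}\label{thm:fast}
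There is $c>0$ such that, for all sufficiently large $n$, all
$\ell\colon E(K_n)\to[0,1]$ and all $0\le\beta\le c\log n$, the 2-opt chain satisfies
\[
 n/2\le \trel=O(e^{3\beta}n)\qquad\text{and}\qquad \tmix=O(e^{3\beta}n^2\log n).
\]
The implied constants are absolute.
\end{theorem}

In particular, $\trel=\Theta(n)$ at every fixed temperature. The range of $\beta$ is best
possible apart from the value of $c$ (see Section~\ref{sec:slow}).

\begin{theorem}\label{thm:slow}
There is $C>0$ such that, for infinitely many $n$, there are lengths
$\ell\colon E(K_n)\to\{0,1\}$ for which the 2-opt chain has $\trel\ge n^n/2$ whenever
$\beta\ge C\log n$.
\end{theorem}

Replacing $\ell$ by $(1+\ell)/2$ and $C$ by $2C$ makes these instances metric. In
Section~\ref{sec:rot} we deduce from Theorem~\ref{thm:fast} a similar result for
Hamilton paths and P\'osa rotations. We do not try to optimize $c$ or $C$.

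\step{Relaxing connectivity versus freezing edges.}
The method of~\cite{DFJ} drops the requirement that a tour be connected, and pays the
ratio between the number of $2$-factors and the number of tours. In our setting this
ratio can be a power of $n$ whose exponent grows with $\beta$.

We keep connectivity throughout. We freeze the edges of a random tour one at a time,
the short ones faster, at rates chosen so that at the end the rest of the tour is
\emph{uniformly} distributed. This is a localization scheme in the sense of Chen and
Eldan~\cite{CE}, close to the field dynamics of Chen, Feng, Yin and Zhang~\cite{CFYZ}.
Cancelling weights by auxiliary variables is an idea familiar from~\cite{ES}. The
scheme requires \emph{spectral independence}~\cite{ALO} with a constant that does not
depend on $\beta$. Most of our work goes into proving this for tours, with constant
$1+o(1)$.

\step{Relaxation time.}
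For a reversible chain with stationary distribution $\mu$, let $Q(x,y)$ be $\mu(x)$
times the probability of a step from $x$ to $y$, and let
\[
 \cE(g)=\frac12\sum_{x,y}Q(x,y)\bigl(g(x)-g(y)\bigr)^2 .
\]
Then $\trel$ is the least number with $\Var_\mu g\le\trel\,\cE(g)$ for all real
functions $g$, and $\tmix$ is the number of steps needed, from the worst initial state,
to come within total variation distance $1/4$ of $\mu$. Lazy irreducible reversible
chains satisfy (see~\cite[Chapter~12]{LP})
\begin{equation}\label{eq:mix}
 (\trel-1)\log2\le\tmix\le\bigl\lceil\trel\log\bigl(4/\min_x\mu(x)\bigr)\bigr\rceil .
\end{equation}

\step{Wirings.}
The following objects describe a tour in which some edges are frozen. Let $B\ge2$, and
consider a set of \emph{terminals} with symmetric weights $w_{ab}\in[1,B]$, defined also
for $a=b$. A \emph{wiring} $I=(U,W)$ of \emph{order} $m$ consists of a set $U$ of $2m$
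terminals and a perfect matching $W$ of $U$, whose elements are \emph{wires}. We write
$\bar a$ for the terminal wired to $a$. A \emph{completion} of $I$ is a perfect matching
$M$ of $U$ such that the multigraph $W\cup M$ is a single cycle. Its weight is
$\prod_{e\in M}w_e$, and $Z(I)$ is the total weight of all completions. A \emph{random
completion} is chosen with probability proportional to its weight, and $p^I_e$ is the
probability that it contains $e$.

Let $m\ge2$. Then $p^I_e=0$ for every wire $e$. If $b\notin\{a,\bar a\}$, let $I/ab$ be
obtained by deleting $a$ and $b$ and wiring $\bar a$ to $\bar b$. Its completions
correspond to the completions of $I$ that contain $ab$, so
\begin{equation}\label{eq:rec}
 Z(I)=\sum_{b\in U\setminus\{a,\bar a\}}w_{ab}Z(I/ab)
 \qquad\text{and}\qquad p^I_{ab}=\frac{w_{ab}Z(I/ab)}{Z(I)} .
\end{equation}
If a bijection maps the wires of $I$ to those of $I'$ and moves at most $d$ terminals,
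then $Z(I)\le B^dZ(I')$. For $I/ab$ and $I/ab'$ we can take $d=3$. Hence every pair $ab$
that is not a wire satisfies
\begin{equation}\label{eq:crude}
 0<p^I_{ab}\le B^4/(2m-2).
\end{equation}

We write $X\lesssim Y$ or $X=\OB(Y)$ if $|X|\le B^{K}Y$ for an absolute constant $K$.
Since $B\ge2$, this notation absorbs absolute constant factors. We say that $m$ is
\emph{large} if $m\ge B^K$ for a sufficiently large absolute constant $K$.

\section{Rapid mixing of the 2-opt chain}\label{sec:fast}

The proof of Theorem~\ref{thm:fast} has four parts. We first show that $Z(I)$ is
insensitive to small changes of the wires, and deduce that the probabilities $p^I_{ab}$
have an approximate product form. We then use this form to bound the variance of sums
over the edges of a random completion. The third part treats equal weights, and the
last one reduces arbitrary weights to equal weights by freezing edges.

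\step{Edge probabilities.}
A \emph{switch} replaces two wires by another pairing of their four terminals. Let
$\rho_m$ be the supremum of $Z(I)/Z(I')-1$ over all weights in $[1,B]$ and all wirings
$I,I'$ of order $m$ that differ by a switch. A switch is realized by transposing two
terminals, so $0\le\rho_m\le B^2$.

\begin{lemma}\label{lem:switch}
We have $\rho_m\lesssim1/m$.
\end{lemma}

\begin{proof}
Put $\alpha=1/(3B^4)$. We claim that, for $m\ge6$,
\begin{equation}\label{eq:rho}
 \rho_m\le(1-\alpha)\rho_{m-4}+\OB(1/m).
\end{equation}
As $\rho_m\le B^2$, we may assume that $m$ is large. Fix a set $X$ of four terminals and
a set $W_0$ of $m-2$ wires on other terminals. For each of the three pairings $\pi$ of
$X$, let $I_\pi$ be the wiring with wires $W_0\cup\pi$. Call a completion of $I_\pi$
\emph{generic} if it matches the terminals of $X$ to four distinct wires of $W_0$.
By~\eqref{eq:crude}, a random completion contains a given pair with probability
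$\OB(1/m)$, and two given pairs with probability $\OB(1/m^2)$. It is therefore generic
with probability $1-\OB(1/m)$.

Let $Y$ be a set of four terminals on distinct wires of $W_0$. For a bijection
$\sigma\colon X\to Y$, put $w(\sigma)=\prod_{a\in X}w_{a\sigma(a)}$, and let
$S(Y)=\sum_\sigma w(\sigma)$. Contracting the four pairs $a\sigma(a)$ in $I_\pi$ gives a
wiring of order $m-4$. It consists of the wires of $W_0$ that avoid $Y$, together with
one of the three pairings of $\{\bar y:y\in Y\}$. These three wirings do not depend on
$\pi$, and any two of them differ by a switch. Let $z(Y)$ be the least of their values
of $Z$.

For each $\pi$, each of the three wirings arises from $8$ of the $24$ bijections, and
these have total weight at least $\alpha S(Y)$. So, for each $\pi$, the generic
completions of $I_\pi$ have total weight between
\[
 L=\sum_YS(Y)z(Y)\qquad\text{and}\qquad\bigl(1+(1-\alpha)\rho_{m-4}\bigr)L .
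\]
Hence $1+\rho_m\le(1+\OB(1/m))(1+(1-\alpha)\rho_{m-4})$, which gives~\eqref{eq:rho}.

For $m\ge8$, apply~\eqref{eq:rho} $j=\lfloor m/8\rfloor$ times. Since
$(1-\alpha)^j\le1/(\alpha j)$, we get
$\rho_m\le B^2/(\alpha j)+\OB(1/(\alpha m))\lesssim1/m$. The case $m<8$ is trivial.
\end{proof}

A \emph{scaling} of a set $U$ of $2m$ terminals is a positive vector $(x_a)_{a\in U}$ such
that the numbers $s_{ab}=w_{ab}x_ax_b$ satisfy $\sum_{b\in U}s_{ab}=1$ for every $a\in U$.
This is the symmetric form of Sinkhorn's scaling~\cite{Sinkhorn}. To obtain one, take
$x_a=\exp(u_a)$, where $u$ minimizes
$\frac12\sum_{a,b}w_{ab}\exp(u_a+u_b)-\sum_au_a$. The minimum exists because the diagonal
weights are positive. Since $1/x_a=\sum_bw_{ab}x_b$, we have $x_a\le Bx_b$ for all $a,b$,
and so $s_{ab}\le B^2/(2m)$.

Scalings are known to govern permanents of matrices with comparable entries (see,
e.g.,~\cite{McCullagh}). Lemma~\ref{lem:switch} lets us show that they also govern
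completions.

\begin{lemma}\label{lem:product}
Let $m$ be large, let $x$ be a scaling of a set $U$ of $2m$ terminals, and let
$0\le k\le\sqrt m$. If $J$ is a wiring of order $m-k$ whose terminals lie in $U$, then
every pair $ab$ of terminals of $J$ that is not a wire satisfies
\[
 p^J_{ab}=\Bigl(1+\OB\Bigl(\frac{k+1}m\Bigr)\Bigr)\,w_{ab}x_ax_b .
\]
\end{lemma}

\begin{proof}
All wirings in this proof have their terminals in $U$. Let $Z^*(I)$ be $Z(I)$ times the
product of $x_a$ over the terminals $a$ of $I$. Then~\eqref{eq:rec} holds with $Z^*$ and
$s$ in place of $Z$ and $w$. For $j\ge1$, let $\varepsilon_j$ be the maximum of
$\log(Z^*(I')/Z^*(I))$, where $I$ has order $m-j$ and $I'$ is obtained from $I$ by
replacing one terminal $a$ by a terminal $a'$ not in $I$. Note that
$0\le\varepsilon_j\le2\log B$.

Let $I$ have order $m-j$, where $0\le j\le2\sqrt m$, and fix a terminal $a$ of $I$. Any
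two of the wirings $I/ab$ differ by one such replacement and at most one switch. By
Lemma~\ref{lem:switch}, the numbers $Z^*(I/ab)$ are within a factor
\begin{equation}\label{eq:R}
 R_j=\exp\bigl(\varepsilon_{j+1}+\OB(1/m)\bigr)
\end{equation}
of each other.

Now let $j\ge1$ and let $I'$ be as above, so that $I'/a'b=I/ab$. The sums below run over
the terminals $b\ne a,\bar a$ of $I$. They omit $2j+2$ elements of $U$, so both
$\sum_bs_{ab}$ and $\sum_bs_{a'b}$ equal $1-\OB((j+1)/m)$ and lie in $[1/2,1]$. Let $q$
and $q'$ be the probability vectors proportional to $(s_{ab})_b$ and $(s_{a'b})_b$. Then
$q\ge\alpha q'$ coordinatewise, where $\alpha=1/(2B^2)$. Rescale the numbers $Z^*(I/ab)$
to numbers $t_b\in[1,R_j]$, and put $A=\sum_bq'_bt_b$. We have
\[
 \sum_bq_bt_b=\alpha A+\sum_b(q_b-\alpha q'_b)t_b\ge\alpha A+1-\alpha\ge A^\alpha .
\]
Thus $Z^*(I')/Z^*(I)\le(1+\OB((j+1)/m))A^{1-\alpha}$. As $A\le R_j$, this gives
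\[
 \varepsilon_j\le(1-\alpha)\varepsilon_{j+1}+\OB\bigl((j+1)/m\bigr).
\]
Apply this for $j=k+1,\dots,k+h$, where $h=\lfloor\sqrt m\rfloor$. Since
$(1-\alpha)^h\le2/(\alpha h)^2\lesssim1/m$, we obtain
$\varepsilon_{k+1}\lesssim(k+1)/m$. Finally,
\[
 p^J_{ab}=\frac{s_{ab}Z^*(J/ab)}{\sum_{b'}s_{ab'}Z^*(J/ab')},
\]
and the lemma follows from~\eqref{eq:R} with $j=k$ and from
$\sum_{b'}s_{ab'}=1-\OB((k+1)/m)$.
\end{proof}

\step{Sums over edges.}
The next lemma is the spectral independence bound.

\begin{lemma}\label{lem:var}
For large $m$ there is $\eta_m=1+\OB(m^{-1/4})$, with $1\le\eta_m\le2$, such that the
following holds. If $M$ is a random completion of a wiring $I$ of order $m$, and $f$ is
a real function on pairs of terminals, then
\begin{equation}\label{eq:var}
 \Var\sum_{e\in M}f(e)\le\eta_m\,\E\sum_{e\in M}f(e)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $p=p^I$, and note that $\sum_ep_e=m$. Subtract from $f$ its orthogonal projection,
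in $L^2(p)$, onto the functions of the form $ab\mapsto u(a)+u(b)$. This changes
$\sum_{e\in M}f(e)$ by a constant and does not increase the right side
of~\eqref{eq:var}. After rescaling, we may therefore assume that
\begin{equation}\label{eq:norm}
 \sum_bp_{ab}f(ab)=0\quad\text{for every }a,\qquad\text{and}\qquad\sum_ep_ef(e)^2=m .
\end{equation}
Let $e_1,\dots,e_m$ be a uniformly random ordering of $M$. Then $\E f(e_1)=0$ and
$\E f(e_1)^2=1$. The variance in~\eqref{eq:var} is $m+m(m-1)\gamma$, where
$\gamma=\E f(e_1)f(e_2)$. So we may assume $\gamma>0$, and must show that
$m\gamma\lesssim m^{-1/4}$.

Let $k=\lfloor\sqrt m\rfloor$ and $J=I/e_1/\cdots/e_k$, and let $D$ be the set of the $2k$
deleted terminals. Put
\[
 S=\sum_{i\le k}f(e_i),\qquad
 R=\E\Bigl[\sum_{i>k}f(e_i)\Bigm|e_1,\dots,e_k\Bigr]=\sum_ep^J_ef(e).
\]
We claim that $\E R^2\lesssim1$. This suffices, because then
\[
 k(m-k)\gamma=\E[SR]\lesssim(\E S^2)^{1/2}\le\sqrt k+k\sqrt\gamma .
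\]
If the first term on the right is the larger one, then
$m\gamma\lesssim k^{-1/2}\lesssim m^{-1/4}$. Otherwise $m\gamma\lesssim\sqrt\gamma$, and so
$m\gamma\lesssim1/m$.

To prove the claim, let $x$ and $x'$ be scalings of the terminal sets of $I$ and $J$. Put
$y_a=x'_a/x_a$ for $a\notin D$, and $y_a=0$ for $a\in D$. Let $ab$ be a pair of terminals
of $J$ that is not a wire of $J$. It is not a wire of $I$ either. Applying
Lemma~\ref{lem:product} with parameter $0$ to each of $I$ and $J$, with its own scaling,
gives
\begin{equation}\label{eq:py}
 p^J_{ab}=\bigl(1+\OB(1/m)\bigr)\,p_{ab}\,y_ay_b .
\end{equation}
Applying it to $J$ with the scaling $x$ then gives $y_ay_b=1+\OB(k/m)$. Using this for
the three pairs among terminals $a,b,b'$ on distinct wires of $J$, we find that
$y_a=1+\OB(k/m)$ for all $a\notin D$. So $z_a=y_a-1$ satisfies
\begin{equation}\label{eq:z}
 |z_a|\le\mathbf 1_{a\in D}+\OB(k/m).
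\end{equation}

Let $N$ be the set of wires of $J$ that are not wires of $I$. By~\eqref{eq:py} and the
bound $\sum_ep_e|f(e)|\le m$, we have $R=R_1-R_2+\OB(1)$, where
\[
 R_1=\sum_{ab}p_{ab}y_ay_bf(ab),\qquad R_2=\sum_{ab\in N}p_{ab}y_ay_bf(ab),
\]
and the first sum runs over all pairs of terminals of $I$.

\smallskip\noindent\underline{Bounding $R_1$.}
By~\eqref{eq:norm}, $R_1=\sum_{ab}p_{ab}z_az_bf(ab)$. By~\eqref{eq:z} we have
$\sum_a|z_a|\lesssim k$, and so~\eqref{eq:crude} gives
$\sum_{ab}p_{ab}|z_az_b|\lesssim k^2/m\le1$. Moreover, $\Prob(a\in D)=k/m$, and for $a\ne b$,
\[
 \Prob(a,b\in D)\le p_{ab}\,k/m+k^2/m^2\lesssim k^2/m^2 .
\]
Hence $\E|z_az_b|\lesssim k^2/m^2\le1/m$. By the Cauchy--Schwarz inequality,
\[
 \E R_1^2\lesssim\sum_{ab}p_{ab}f(ab)^2\,\E|z_az_b|\lesssim1 .
\]

\smallskip\noindent\underline{Bounding $R_2$.}
As $|N|\le k$, we have $\sum_{e\in N}p_e\lesssim k/m$. A pair $ab$ lies in $N$ only if the
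terminal wired to $a$ in $I$ lies in $D$, which has probability $k/m$. By the
Cauchy--Schwarz inequality again,
\[
 \E R_2^2\lesssim\frac km\sum_ep_ef(e)^2\,\Prob(e\in N)\le\frac{k^2}{m}\le1 .
\]
This proves the claim and the lemma.
\end{proof}

We use Lemma~\ref{lem:var} in its dual form. If any random subset $M$ of a finite set
satisfies~\eqref{eq:var} for all $f$, then every function $g$ of $M$ satisfies
\begin{equation}\label{eq:dual}
 \sum_e\Prob(e\in M)\bigl(\E[g\mid e\in M]-\E g\bigr)^2\le\eta_m\Var g .
\end{equation}
Indeed, let $\Sigma$ be the left side and put $f(e)=\E[g\mid e\in M]-\E g$. Then
$\Sigma=\Cov(g,\sum_{e\in M}f(e))\le(\eta_m\Sigma\Var g)^{1/2}$.

\step{Equal weights.}
For distinct pairs $e,e'$ in a completion $M$, exactly one other completion $M^{e,e'}$
contains $M\setminus\{e,e'\}$. Put
\[
 \cD_I(g)=\E\sum_{\{e,e'\}\subseteq M}\bigl(g(M)-g(M^{e,e'})\bigr)^2 .
\]
The next proof is the induction of Carlen, Carvalho and Loss~\cite{CCL}.

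\begin{lemma}\label{lem:unif}
There is an absolute constant $C_0$ such that, if $I$ has order $m\ge2$ and all weights
equal $1$, then $\Var g\le(C_0/m)\,\cD_I(g)$ for every function $g$ on its completions.
\end{lemma}

\begin{proof}
Let $\kappa_m$ be the least constant with $\Var g\le\kappa_m\cD_I(g)$ for all $g$. Reading
the cycle from a fixed wire identifies a completion with an ordering of the other wires,
each with a direction. The moves $M\mapsto M^{e,e'}$ reverse a block of this ordering.
Two reversals put any wire first with either direction, so by induction the moves
connect all completions. Hence $\kappa_m$ is finite.

Take $B=2$ and let $m$ be large. Choose $e$ uniformly from $M$. Given $e$, the set
$M\setminus\{e\}$ is a uniform completion of $I/e$. By~\eqref{eq:dual},
\[
 \Var g=\Var\E[g\mid e]+\E\Var(g\mid e)
 \le\frac{\eta_m}m\Var g+\kappa_{m-1}\,\E\,\cD_{I/e}(g).
\]
Also $\E\,\cD_{I/e}(g)=\frac{m-2}m\cD_I(g)$. So
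$\kappa_m\le\kappa_{m-1}(m-2)/(m-\eta_m)$, and since $m(m-2)\le(m-1)^2$,
\[
 m\kappa_m\le\frac{m-1}{m-\eta_m}\,(m-1)\kappa_{m-1}
 =\bigl(1+O(m^{-5/4})\bigr)(m-1)\kappa_{m-1}.
\]
The product of these factors converges, so $m\kappa_m$ is bounded.
\end{proof}

\step{Freezing edges.}
We now return to $K_n$. Let $P$ be a subset of a tour, and suppose that
$m(P)=n-|P|$ is at least $3$. Then $P$ forms $m(P)$ paths covering all vertices, some of
which may be single vertices. Associate with $P$ the wiring that has one wire for each
path, the two terminals being distinct formal copies of the ends of the path. Copies of
distinct vertices $u,v$ get the weight of the edge $uv$, and copies of the same vertex
get weight $1$.

Each completion gives a tour containing $P$, and each such tour arises $2^i$ times,
where $i$ is the number of one-vertex paths. So a random completion gives a tour
containing $P$ with probability proportional to the product of its edge weights.
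Consequently~\eqref{eq:var} and~\eqref{eq:dual} hold for the random set $T\setminus P$
when $m(P)$ is large. The move $M\mapsto M^{e,e'}$ corresponds to $T\mapsto T^{e,e'}$, so
Lemma~\ref{lem:unif} applies to the uniform distribution on the tours containing $P$.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Put $\lambda_e=\beta(1-\ell(e))\in[0,\beta]$ and $w_e=\exp(\lambda_e)$, so that
$\mu(T)\propto\prod_{e\in T}w_e$. Let
\[
 B=2e^\beta,\qquad m_0=ne^{-\beta}/2,\qquad\delta=\exp(-ne^{-\beta}/8).
\]
If $c$ is small enough and $n$ is sufficiently large, then every $m\ge m_0$ is large, and
\begin{equation}\label{eq:delta}
 (\beta n+1)\delta\le e^{-2\beta}/2 .
\end{equation}

Draw $T$ from $\mu$. Independently, give each edge $e$ an exponential clock of rate
$\lambda_e$. For $t\in[0,1]$, let $P_t$ be the set of edges of $T$ whose clocks have rung
by time $t$. An edge $e\in T$ lies outside $P_t$ with probability $w_e^{-t}$. Hence, given
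$(P_s)_{s\le t}$ with $P_t=P$, the tour $T$ has distribution
\[
 \mu_{t,P}(T)\propto\mathbf 1_{P\subseteq T}\prod_{e\in T\setminus P}w_e^{1-t}.
\]
These weights lie in $[1,B]$, and they all equal $1$ when $t=1$.

Fix a function $g$ on tours. Let $G_t=\E[g\mid P_t]$ and $V(t)=\E\Var(g\mid P_t)$, so that
$V(0)=\Var_\mu g$. Call $P_t$ \emph{bad} if $m(P_t)<m_0$. Given $T$, the number $m(P_t)$ is
a sum of independent indicators with mean at least $2m_0$. By Chernoff's bound, $P_t$ is
bad with probability at most $\delta$, whatever $T$ is. Therefore
\begin{equation}\label{eq:bad}
 \E\bigl[\mathbf 1_{P_t\text{ bad}}\Var(g\mid P_t)\bigr]
 \le\E\bigl[\mathbf 1_{P_t\text{ bad}}\,(g(T)-\E g)^2\bigr]\le\delta V(0).
\end{equation}

\smallskip\noindent\underline{A lower bound on $V(1)$.}
The process $G_t$ is a martingale, so $V(t)-V(t+h)=\E(G_{t+h}-G_t)^2$. Given $P_t=P$, the
probability that $P_{t+h}=P\cup\{e\}$ is $h\lambda_e\,\mu_{t,P}(e\in T)+O(h^2)$ for each
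$e\notin P$, and the probability that two or more edges are added is $O(h^2)$. Here
$h\to0$ with everything else fixed. There are finitely many $P$, the distribution
$\mu_{t,P}$ is smooth in $t$, and conditioning it on $e\in T$ gives $\mu_{t,P\cup\{e\}}$.
Hence
\[
 -V'(t)=\E\sum_{e\notin P_t}\lambda_e\,\Prob(e\in T\mid P_t)\,
 \bigl(\E[g\mid P_t,\,e\in T]-G_t\bigr)^2 .
\]
If $P_t$ is not bad, then the sum is at most $2\beta\Var(g\mid P_t)$ by~\eqref{eq:dual}. In
any case it is at most $\beta n\Var(g\mid P_t)$, by Jensen's inequality and $|T|=n$.
With~\eqref{eq:bad}, this gives $V'(t)\ge-2\beta V(t)-\beta n\delta V(0)$. Integrating, we
obtain
\begin{equation}\label{eq:low}
 V(1)\ge(e^{-2\beta}-\beta n\delta)\,V(0).
\end{equation}

\smallskip\noindent\underline{An upper bound on $V(1)$.}
Apply Lemma~\ref{lem:unif} when $P_1$ is not bad, and~\eqref{eq:bad} otherwise. Two edges
$e,e'$ of $T$ both lie outside $P_1$ with probability $1/(w_ew_{e'})$, so
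\[
 V(1)\le\delta V(0)+\frac{C_0}{m_0}\sum_T\mu(T)\sum_{\{e,e'\}\subseteq T}
 \frac{\bigl(g(T)-g(T^{e,e'})\bigr)^2}{w_ew_{e'}} .
\]
All weights are at least $1$, so the chain accepts the move from $T$ to $T^{e,e'}$ with
probability at least $1/(w_ew_{e'})$. It proposes the pair $\{e,e'\}$ with probability
$1/(n(n-1))$. Thus the double sum is at most $2n^2\cE(g)$, and
\begin{equation}\label{eq:up}
 V(1)\le\delta V(0)+4C_0e^\beta n\,\cE(g).
\end{equation}

\smallskip
By~\eqref{eq:delta}, \eqref{eq:low} and~\eqref{eq:up}, we have
$\Var_\mu g\le8C_0e^{3\beta}n\,\cE(g)$, which is the upper bound on $\trel$. The bound on
$\tmix$ follows from~\eqref{eq:mix}, because $\mu(T)\ge e^{-\beta n}/n!$ for every $T$.
Finally, choose an edge that lies in $T$ with probability $p\le1/2$, and let $g$ be its
indicator. One step removes this edge with probability at most $1/n$. So $\cE(g)\le p/n$
and $\Var_\mu g\ge p/2$, whence $\trel\ge n/2$.
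\end{proof}

\section{Slow mixing at low temperature}\label{sec:slow}

We encode equality constraints along the edges of an expander, using a version of the
exclusive-or gadget of Garey, Johnson and Tarjan~\cite{GJT}. Gadgets of this kind are
used in a similar way by Papadimitriou and Yannakakis~\cite{PY} to prove hardness of
approximation. By a theorem of Bollob\'as~\cite{Bollobas}, there is $h>0$ such that, for
every sufficiently large even $N$, some $4$-regular graph $H$ on $N$ vertices has at
least $hN$ edges across every bisection.

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Let $V(H)=\mathbb Z_N$, and orient $H$ so that all indegrees and outdegrees equal $2$. We
build a graph $G$ on $n=27N$ vertices.

For each arc of $H$ take a \emph{ladder}. It consists of an upper path $a_1a_2a_3a_4$, a
lower path $b_1b_2b_3b_4$, and vertices $r_1,\dots,r_4$, with $r_i$ adjacent to $a_i$ and
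$b_i$. We call the two paths \emph{rails}. For each $v\in\mathbb Z_N$ take vertices
$p_v,q_v,s_v$, and join $s_v$ to $q_{v-1}$ and $p_v$. Add three edges to form a path $R_v^+$
from $p_v$ to $q_v$ through the upper rails of the two arcs leaving $v$. Likewise, form
a path $R_v^-$ from $p_v$ to $q_v$ through the lower rails of the two arcs entering $v$.
Give the edges of $G$ length $0$, and all other edges of $K_n$ length $1$.

There is a tour $T^+$ of length $0$ that follows all the paths $R_v^+$, except that it
replaces each upper rail by
\[
 a_1r_1b_1b_2r_2a_2a_3r_3b_3b_4r_4a_4 .
\]
Symmetrically, the paths $R_v^-$ give a tour $T^-$ of length $0$. For a tour $T$, let
$A(T)$ be the set of $v$ such that $T$ contains the first edge of $R_v^+$. Then
$|A(T^+)|=N$ and $|A(T^-)|=0$, and a 2-opt move changes $|A(T)|$ by at most $2$.

Suppose that a ladder meets no edge of $T$ of length $1$. Then $T$ contains all four
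paths $a_ir_ib_i$. So on each rail, either $T$ uses the first and third edges and neither
of the two edges leaving the ladder, or it uses the middle edge and both edges leaving
the ladder. In the latter case we say that the rail is \emph{entered}. Exactly one of the
two rails is entered, as otherwise $T$ would contain a cycle on six vertices.

Call $v$ \emph{clean} if no edge of $T$ of length $1$ meets $s_v$, $p_v$ or the ladders of
the four arcs at $v$. If $v$ is clean, then $s_vp_v\in T$, so $T$ contains the first edge of
exactly one of $R_v^+$ and $R_v^-$. Both rails on that path are entered, and neither rail
on the other path is. Hence, for an arc $uv$ with both ends clean,
\[
 u\in A(T)\iff\text{its upper rail is entered}\iff v\in A(T).
\]
At most $4\ell(T)$ vertices are not clean, so at most $16\ell(T)$ edges of $H$ have exactly
one end in $A(T)$.

Let $\mathcal S$ be the set of tours with $\bigl||A(T)|-N/2\bigr|\le1$. Every
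$T\in\mathcal S$ has $\ell(T)\ge(hN-4)/16\ge\varepsilon n$, for an absolute constant
$\varepsilon>0$. So if $\beta\ge(2/\varepsilon)\log n$, then
\[
 \mu(\mathcal S)\le n!\,e^{-\beta\varepsilon n}\mu(T^+)\le n^{-n}\mu(T^+).
\]
One of the sets $\{T:|A(T)|>N/2+1\}$ and $\{T:|A(T)|<N/2-1\}$ has measure at most $1/2$.
Let $g$ be its indicator. The set contains $T^+$ or $T^-$, so $\Var_\mu g\ge\mu(T^+)/2$.
Every move that leaves the set ends in $\mathcal S$, so $\cE(g)\le\mu(\mathcal S)$. Hence
$\trel\ge n^n/2$.
\end{proof}

\section{Sampling paths by rotations}\label{sec:rot}

A \emph{rotation}~\cite{Posa} turns a Hamilton path $v_1\cdots v_n$ into
$v_j\cdots v_1v_{j+1}\cdots v_n$. In polymer simulation this is known as the backbite
move~\cite{Mansfield}. The \emph{rotation chain} is the lazy Metropolis chain on the
(undirected) Hamilton paths $P$ of $K_n$, with stationary distribution
$\nu(P)\propto\exp(-\beta\ell(P))$, that proposes a rotation by choosing the end $v_1$ and
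the index $j\in\{1,\dots,n-1\}$ uniformly at random.

\begin{theorem}\label{thm:rot}
Under the hypotheses of Theorem~\ref{thm:fast}, the rotation chain has
$\trel=O(e^{5\beta}n)$ and $\tmix=O(e^{5\beta}n^2\log n)$.
\end{theorem}

\begin{proof}
We use the comparison method of~\cite{DS}. Add a vertex joined to all others by edges of
length $0$. This identifies Hamilton paths of $K_n$ with tours of $K_{n+1}$, and $\nu$
with the Gibbs distribution. A nontrivial 2-opt move is then either a rotation, or
turns a path $XYZ$ with three nonempty segments into $XY^rZ$, where $Y^r$ is the
reversal of $Y$. In the second case we replace the move by the three rotations
\[
 XYZ\ \to\ Y^rX^rZ\ \to\ YX^rZ\ \to\ XY^rZ .
\]
Each of these paths contains all but at most two edges of $P=XYZ$. So each of the three
steps has $Q$-value at least $e^{-2\beta}\nu(P)/(4n)$ in the rotation chain, while the move
has $Q$-value at most $\nu(P)/n^2$ in the 2-opt chain. The same bounds hold for a move
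that is itself a rotation.

A given rotation is used by $O(n)$ moves. Indeed, its position among the three steps,
the direction in which the path is read, and one further cut point determine $X$, $Y$
and $Z$. By the Cauchy--Schwarz inequality,
$\cE_{\text{2-opt}}(g)=O(e^{2\beta})\,\cE_{\text{rot}}(g)$ for every $g$. Now apply
Theorem~\ref{thm:fast} and~\eqref{eq:mix}.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:fast} and~\ref{thm:slow} answer Problem~\ref{prob} up to a constant
factor in $\beta$. They leave open whether there is a sharp threshold $c^*\log n$, and the
constants that our proofs give are far apart. For fixed $\beta$ the order of the
relaxation time is determined, but that of the mixing time is not; we expect it to be
$n\log n$.

The proof of Lemma~\ref{lem:switch} uses the fact that a segment can be traversed in
either direction at the same cost. It would be interesting to know whether
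Theorem~\ref{thm:fast} has an analogue for asymmetric lengths, with moves that exchange
three arcs.

\end{document}
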